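\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\up}{\mathsf{up}}
\newcommand{\dn}{\mathsf{down}}
\newcommand{\hor}{\leftrightarrow}
\newcommand{\ver}{\updownarrow}

\title{Shortest Paths for Multi-Layer Routing without the Hanan Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest paths in a grid graph with $l$ layers whose edge costs depend on the direction, on the layer, and on an arbitrary partition of the chip area into $N$ rectangles. Blockages, reservations, and rip-up costs in VLSI routing are special cases. Previous algorithms for this problem extend the sides of the rectangles to full grid lines and need $\Omega(N^2)$ time in the worst case.
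We show that, if there are $k$ different wire costs, then $O(kl^3N\log^2N)$ preprocessing time suffices to answer exact distance queries to a target set in $O(kl^3\log^2N)$ time. For arbitrary costs, we obtain $(1+\varepsilon)$-approximate feasible potentials in near-linear time, and exact distances in $O(l^3N^{3/2}\log^3(Nl))$ time. Finally, an exact algorithm with running time $O(N^\alpha)$ for two layers would find a minimum-weight triangle in an $n$-vertex graph in $O(n^{2\alpha})$ time.
\end{abstract}

\section{Introduction}

A detailed router connects the pins of a net by repeated shortest path searches in a three-dimensional grid graph. This graph is too large to be explored completely. The search is therefore guided by a potential, which bounds the remaining distance to the targets from below \cite{HNR}. Ahrens, Henke, Rabenstein, and Vygen \cite{AHRV} obtain potentials as exact distances in a simplified instance whose costs are constant on the cells of a rectilinear grid. In their experiments, the search gets faster as this instance gets closer to the real one. They leave open how the costs for ripping up wires of other nets can be included efficiently.

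A basic obstacle to a more faithful instance is the grid itself. Every blockage, reserved wire, or penalized region adds lines that cross the entire routing area. Hence $N$ small rectangles in general position produce $\Theta(N^2)$ cells, the Hanan grid \cite{Hanan}. For obstacles in the plane, it has been known since the 1980s that this blow-up can be avoided \cite{CKV}. In this paper we avoid it for any number of layers, with costs that depend on region, layer, and direction.

\subsection{Problem statement}

A \emph{box} is a product of two finite intervals of integers. The chip area is a box $\mathcal A$, and $G$ is the graph on $V=\mathcal A\times\{1,\dots,l\}$ in which vertices of $\ell_1$-distance $1$ are adjacent. Edges in x-direction are \emph{horizontal wires}, edges in y-direction are \emph{vertical wires}, and the others are \emph{vias}. We say that a vertex lies in a box, row, or column if its projection to $\mathcal A$ does.

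The area $\mathcal A$ is partitioned into $N\ge2$ boxes, called \emph{tiles}. They need not form a grid. For each tile $R$ and layer $z$, we are given
\[
c^\hor_{R,z},\ c^\ver_{R,z},\ c^{\rm via}_{R,z}\in[0,\infty].
\]
For $(x,y)\in R$, these are the costs of the edges from $(x,y,z)$ to $(x+1,y,z)$, $(x,y+1,z)$, and $(x,y,z+1)$, as far as these edges exist. Let $k$ be the number of different wire costs; via costs are not counted. The target set $T$ is a nonempty union of sets $R\times\{z\}$, and we want to evaluate
\[
\pi(v):=\dist_{(G,c)}(v,T).
\]
Arithmetic operations take constant time. None of our bounds depends on the size of $\mathcal A$.

The general model of \cite{AHRV}, restricted to a bounded area, is the special case in which the tiles form a grid. (Its minimum rule on the grid lines is obtained by making the line segments and their crossings tiles of their own.)

\subsection{Previous work and our results}

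Dijkstra's algorithm on the Hanan grid takes $O(lN^2\log(Nl))$ time. Peyer, Rautenbach, and Vygen \cite{PRV} describe $\pi$ on each cell of that grid by affine functions whose slopes are wire costs. Ahrens et al.\ \cite{AHRV} compute such a description faster and achieve logarithmic query time. Both methods process every cell.

Near-linear algorithms are known for special cases. Clarkson, Kapoor, and Vaidya \cite{CKV} treat obstacles on one layer by projecting their vertices onto recursively chosen cut lines. This was extended to disjoint weighted obstacles that are more expensive than their surroundings \cite{LYC,CKT}. Lee, Yang, and Wong \cite{LYW} treat obstacles on two layers with one direction each. Davoodi and Safari \cite{DS} report an $O(n\log^2n)$ bound for one pair of points in a planar subdivision with $n$ vertices and one weight per region. We know of no previous subquadratic bound for several layers with region-dependent costs, even if $k$ and $l$ are constant.

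Our main result, Theorem~\ref{thm:main}, is an exact data structure with $O(kl^3N\log^2N)$ preprocessing time and $O(kl^3\log^2N)$ query time. The dependence on $N$ is optimal up to logarithmic factors. Rounding the wire costs gives near-linear time for arbitrary costs at the loss of a factor $1+\varepsilon$ (Corollary~\ref{cor:approx}). For exact distances with arbitrary costs, Theorem~\ref{thm:arbitrary} lowers the exponent of $N$ from $2$ to $3/2$. Table~\ref{tab} summarizes these bounds. If the tiles already form a grid, the data structure of \cite{AHRV} remains the better one.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Output & Preprocessing time & Query time & Reference\\\hline
$\pi$ at all tile corners & $O(lN^2\log(Nl))$ & -- & Hanan grid\\
$\pi$ & $O(\min\{k,Nl\}\,l^{1+\delta}N^2\log(Nl))$ & $O(\log(Nl))$ & \cite{AHRV}\\
$\pi$ & $O(kl^3N\log^2N)$ & $O(kl^3\log^2N)$ & Theorem~\ref{thm:main}\\
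$\pi$ up to a factor $1+\varepsilon$ & $O(\kappa l^3N\log^2N)$ & $O(\kappa l^3\log^2N)$ & Corollary~\ref{cor:approx}\\
$\pi$ at all tile corners & $O(l^3N^{3/2}\log^3(Nl))$ & -- & Theorem~\ref{thm:arbitrary}
\end{tabular}
\caption{Worst-case bounds for arbitrary tilings. Here $\delta>0$ is any constant, $\kappa=1+\varepsilon^{-1}\log C$, and $C$ is the ratio of the largest to the smallest positive finite wire cost.}\label{tab}
\end{table}

Theorem~\ref{thm:reduction} explains why the number of different costs matters. Two layers, $O(n^2)$ tiles, and $O(n)$ wire costs suffice to encode the minimum-weight triangle problem on $n$ vertices. So an exact algorithm with running time $O(N^\alpha)$ or $O(k^\gamma N)$ would solve that problem in time $O(n^{2\alpha})$ or $O(n^{2+\gamma})$, respectively. We do not claim that our exponents are optimal: Alman and Vassilevska Williams \cite{AV} recently solved the triangle problem in $O(n^{2.9995})$ time, and this exponent has since been lowered \cite{SY}. But a near-linear exact algorithm for arbitrary costs would bring it down to $2$.

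The proof of Theorem~\ref{thm:main} rests on two steps. In Section~\ref{sec:structure}, we show that between two consecutive tile corners, a shortest path needs to bend in only one tile. In Section~\ref{sec:few}, we represent all such subpaths in a digraph of near-linear size. Unlike a cut-line graph, it is not a subgraph of the grid. Its vertices stand for the minimum or the maximum of $\pi(x,y,z)-sx$ over an interval of columns, for a slope $s$. Minima are passed up a tree of intervals, converted into maxima where a path bends, and passed down again. This combines the affine functions of \cite{PRV,AHRV} with the organization of the fast multipole method \cite{GR}. Section~\ref{sec:arbitrary} treats arbitrary costs, and Section~\ref{sec:practical} discusses the consequences for routing.

\section{The structure of shortest paths}\label{sec:structure}

A \emph{corner} is a point that lies both in the first or last row and in the first or last column of its tile. There are at most $4N$ corners. A vertex of $G$ over a corner is a \emph{corner vertex}. Every definition and statement has a \emph{transposed} version in which x and y are exchanged.

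We may assume that all costs are finite: replace $\infty$ by a number exceeding the sum of all finite edge costs, and report distances of at least this size as $\infty$. We may also assume that $T$ consists of corner vertices. To see this, give cost $0$ to all wires within each target set $R\times\{z\}$, and keep only one of its corner vertices as a target. This does not change $\pi$. It requires splitting off the last row and the last column of $R$, so $N$ and $k$ grow by constant factors only.

A box is \emph{row-uniform} if each of its rows lies in a single tile. The transposed notion is \emph{column-uniform}.

\begin{lemma}\label{lem:box}
A box without corners is row-uniform or column-uniform. It is row-uniform if at least one of its rows lies in a single tile.
\end{lemma}

\begin{proof}
Suppose that the box contains points $(x,y)$ and $(x+1,y)$ of different tiles. Then $(x,y)$ is in the last column of its tile. This column cannot end inside the box, so it crosses all rows of the box, and none of them lies in a single tile. If the box is not column-uniform either, then similarly the last row of some tile crosses all its columns. The common point of this row and this column is a corner, a contradiction.
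\end{proof}

A \emph{run} is a straight, possibly empty path of wires on one layer. The next lemma is the exchange argument of \cite[Lemma~1]{AHRV}.

\begin{lemma}\label{lem:run}
Let $P$ be a walk from column $x$ to column $x'$ in a row-uniform box. Then the box contains a walk with the same ends and cost at most $c(P)$ that consists of a walk in column $x$, a horizontal run, and a walk in column $x'$. The run is empty or uses the row and the layer of a horizontal wire of $P$.
\end{lemma}

\begin{proof}
Delete all horizontal steps of $P$ and keep the other steps in their order. Their costs do not depend on the column. At the position of the cheapest deleted step, insert a run from $x$ to $x'$.
\end{proof}

We now define two types of walks. Each of their parts may be empty.
\begin{itemize}
\item A \emph{Z-link} consists of a walk in a column, a horizontal run inside one tile, and another walk in a column.
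\item An \emph{L-link} consists, for some tile $R$, of a walk in a column that ends in the first or last row of $R$, a vertical run in $R$, a stack of vias, a horizontal run in $R$ that ends in the first or last column of $R$, and a walk in a row.
\end{itemize}
A \emph{link} is a walk of one of these types or of a transposed type. Note that a walk in a column can pass many tiles, change layers often, and reverse its direction.

\begin{lemma}\label{lem:links}
For every $v\in V$, some shortest walk from $T$ to $v$ is a concatenation of links each of which starts at a corner vertex. If $v$ is a corner vertex, then we can also ensure that the row of every horizontal wire and the column of every vertical wire contain a corner.
\end{lemma}

\begin{proof}
A \emph{horizontal section} of a walk is a maximal subwalk that has a horizontal wire but no vertical wire. Its \emph{coordinate} is its row. Vertical sections are the transposed notion. The two kinds alternate, and consecutive sections share a vertex. A section is \emph{inner} if it is neither the first nor the last one. Among all shortest walks from $T$ to $v$, choose $P$ with the fewest sections and, subject to this, with the largest sum of their coordinates.

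We claim that an inner horizontal section $Q$ without a corner vertex lies in the first or last row of a single tile. If one vertex of $Q$ lies in the first or last row of its tile, this is clear, because $Q$ cannot leave the tile without passing a corner. Otherwise, the points directly above and below each vertex of $Q$ belong to the same tile as that vertex. Shift $Q$ by one row up or down, adding or removing one vertical wire at each end. The cost of $Q$ stays the same, and the changes at its ends are opposite for the two shifts. As $P$ is shortest, neither shift changes the cost. But the upward shift either decreases the number of sections or increases the sum of the coordinates. This contradiction proves the claim.

By the claim and its transpose, one of any two consecutive inner sections contains a corner vertex, since otherwise their common vertex would be one. Now cut $P$ at all corner vertices. The inner sections of a resulting part are inner sections of $P$ without corner vertices. Hence the part has at most three sections. If it has at most one, it is a link. If it has three, the middle one lies in a single tile, and Lemma~\ref{lem:run} or its transpose turns the part into a link.

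Suppose that it has two sections, say first a vertical and then a horizontal one, and let $R$ be the tile in which they meet. If the horizontal section stays in $R$, then Lemma~\ref{lem:run} yields a Z-link. Otherwise, consider its first vertex in the first or last column of $R$. Also consider the last vertex of the vertical section in the first or last row of $R$; it exists because this section starts at a corner vertex. Between these two vertices, both sections stay in $R$. Applying Lemma~\ref{lem:run} and its transpose to these two subwalks yields an L-link.

No replacement uses a new row for horizontal wires or a new column for vertical wires. Every section of a part either contains an end of that part or lies along the boundary of a tile. This implies the last assertion.
\end{proof}

\section{Near-linear time for few different wire costs}\label{sec:few}

We construct a digraph $H$ that represents all links between corner vertices. We describe one half of it, based on columns; the other half is its transpose. Vertices of $G$ are written as $(x,u)$ with $u=(y,z)$.

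Every column that contains a corner is a \emph{leaf}, and so is every maximal interval of other columns. Build a balanced binary tree on these $O(N)$ leaves, and identify each node with the interval of its columns. The \emph{pieces} of a tile are the $O(\log N)$ maximal nodes contained in its column interval. They partition that interval.

For a node $X$, let $Y(X)$ consist of the first and the last row of $\mathcal A$ and all rows at distance at most $1$ from a corner whose column belongs to $X$. The set of \emph{marks} of $X$ is $M(X):=Y(\text{parent of }X)$, and $M(X):=Y(X)$ for the root. Thus $Y(X)\subseteq M(X)$, and every mark of a node is a mark of its parent. Each corner contributes to $O(\log N)$ nodes, so $\sum_X|M(X)|=O(N\log N)$.

A \emph{cell} of $X$ is a box $X\times[y,y']$ where $y\le y'$ are equal or consecutive marks of $X$. A \emph{turning box} is a tuple $(X_1,X_2,y,y')$ of one of two types:
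\begin{itemize}
\item $X_1$ and $X_2$ are the children of a node $X$, in either order, $y\le y'$ are equal or consecutive in $Y(X)$, and $X\times[y,y']$ is row-uniform;
\item $X_1$ and $X_2$ are distinct pieces of a tile $R$, and $y$ and $y'$ are the first and the last row of $R$.
\end{itemize}
We associate with it the row-uniform box $X\times[y,y']$ or $R$, respectively. The \emph{ports} of a cell or turning box are the elements of $\{y,y'\}\times\{1,\dots,l\}$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] The first and the last row of a tile are marks of each of its pieces.
\item[(b)] If a cell $X\times[y,y']$ is not row-uniform, but one of its rows lies in a single tile, then $X$ is not a leaf and $y,y'\in Y(X)$.
\item[(c)] Let $(x_1,y^*)$ and $(x_2,y^*)$ be distinct points of a tile, where column $x_1$ contains a corner. Then there is a turning box $(X_1,X_2,y,y')$ with $x_1\in X_1$, $x_2\in X_2$, and $y\le y^*\le y'$. No corner with its column in $X_1\cup X_2$ lies strictly between the rows $y$ and $y'$.
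\end{enumerate}
\end{lemma}

\begin{proof}
(a) The parent of a piece contains the first or the last column of the tile, and so does the root.

(b) All cells of a leaf are row-uniform, because a leaf is a single column or contains no first or last column of a tile. By Lemma~\ref{lem:box}, the given cell contains a corner. The row of this corner and its neighboring rows belong to $Y(X)\subseteq M(X)$. So $y$ and $y'$ are among them.

(c) If $x_1$ and $x_2$ belong to different pieces of the tile, take the turning box of the second type. Otherwise let $X$ be the lowest node containing both. It is not a leaf, and $X\times\{y^*\}$ lies in the tile. If $y^*\in Y(X)$, take $y=y'=y^*$. If not, let $y<y^*<y'$ be consecutive in $Y(X)$. Then $X\times[y,y']$ contains no corner and is row-uniform by Lemma~\ref{lem:box}. The last assertion is immediate for both types.
\end{proof}

All columns of a row-uniform box induce the same weighted graph, its \emph{cross-section}. For vertices $u,u',w$ of the cross-section, let $d(u,u')$ be their distance in it, and let $c^\hor(w)$ be the horizontal wire cost in the row and layer of $w$. For a wire cost $\gamma$, put
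\[
d_\gamma(u,u'):=\min\{d(u,w)+d(w,u') : c^\hor(w)=\gamma\},
\]
where $\min\emptyset=\infty$. The box will always be clear from the context.

A \emph{slope} is $0$ or a number $\pm\gamma$ for a wire cost $\gamma$. The vertices of $H$ are the corner vertices, the vertices
\[
\up(X,u,s)\quad\text{and}\quad\dn(X,u,s)
\]
for all nodes $X$, all $u\in M(X)\times\{1,\dots,l\}$, and all slopes $s$, and their transposed counterparts $\up^\top$ and $\dn^\top$. The arcs are the following and their transposes. In the first three items, $s$ ranges over all slopes.
\begin{enumerate}
\item \emph{Cell arcs.} For all ports $u,u'$ of a row-uniform cell of $X$, there are arcs $\up(X,u,s)\to\up(X,u',s)$ and $\dn(X,u,s)\to\dn(X,u',s)$ of cost $d(u,u')$.
\item \emph{Tree arcs.} If $X'$ is a child of $X$ and the row of $u$ is a mark of $X'$, there are arcs $\up(X',u,s)\to\up(X,u,s)$ and $\dn(X,u,s)\to\dn(X',u,s)$ of cost $0$.
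\item \emph{Corner arcs.} From a corner vertex $(x,u)$, there are arcs of cost $-sx$ to $\up(\{x\},u,s)$ and to $\dn(\{x\},u,s)$. There is an arc of cost $sx$ from $\dn(\{x\},u,s)$ to $(x,u)$.
\item \emph{Turn arcs.} Consider a turning box $(X_1,X_2,y,y')$ and a wire cost $\gamma$. Let $s=\gamma$ if $X_1$ is left of $X_2$, and $s=-\gamma$ otherwise. For all ports $u,u'$, there is an arc $\up(X_1,u,s)\to\dn(X_2,u',s)$ of cost $d_\gamma(u,u')$, provided that this is finite.
\item \emph{Bend arcs.} Consider a tile $R$ and layers $z_1,z_2$, and let $\beta$ be the cost of a via stack between them in $R$. Let $(x_R,s)$ be either the last column of $R$ and $c^\hor_{R,z_2}$, or its first column and $-c^\hor_{R,z_2}$. Let $(y_R,s')$ be either the first row of $R$ and $c^\ver_{R,z_1}$, or its last row and $-c^\ver_{R,z_1}$. For each piece $X$ of $R$ and each transposed piece $J$ of $R$, there is an arc
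\[
\up(X,(y_R,z_1),s)\to\dn^\top(J,(x_R,z_2),s')\quad\text{of cost }\beta+sx_R-s'y_R .
\]
\end{enumerate}
The signs in the last item are chosen so that for every $(x,y)\in R$,
\begin{equation}\label{eq:signs}
s(x_R-x)=c^\hor_{R,z_2}|x_R-x|\qquad\text{and}\qquad s'(y-y_R)=c^\ver_{R,z_1}|y-y_R|.
\end{equation}

Some arcs have negative cost. To remove these, let $h$ be $0$ on corner vertices, let $h(\up(X,u,s)):=\max_{x\in X}sx$ and $h(\dn(X,u,s)):=\min_{x\in X}sx$, and define $h$ analogously in the transposed half. Then the \emph{reduced cost} $\text{cost}(p,q)+h(q)-h(p)$ of every arc $(p,q)$ is nonnegative. This is immediate for the first three items. It follows from the sign of $s$ for turn arcs and from \eqref{eq:signs} for bend arcs. So Dijkstra's algorithm can compute the distance $\lambda(p)$ from $T$ to every vertex $p$ of $H$.

We first show that $H$ contains no shortcuts. Let $\mu(v):=\pi(v)$ for corner vertices $v$, let
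\[
\mu(\up(X,u,s)):=\min_{x\in X}\big(\pi(x,u)-sx\big),\qquad
\mu(\dn(X,u,s)):=\max_{x\in X}\big(\pi(x,u)-sx\big),
\]
and define $\mu$ analogously in the transposed half.

\begin{lemma}\label{lem:sound}
We have $\lambda(p)\ge\mu(p)$ for every vertex $p$ of $H$.
\end{lemma}

\begin{proof}
As $\mu$ vanishes on $T$, it suffices to show $\mu(q)\le\mu(p)+\text{cost}(p,q)$ for every arc $(p,q)$. This is clear for tree arcs and corner arcs. For cell arcs, it holds because $\pi(x,u')\le\pi(x,u)+d(u,u')$ for every $x\in X$.

For a turn arc, let $x_1\in X_1$ and $x_2\in X_2$. We can walk from $(x_1,u)$ to $(x_1,w)$, run to $(x_2,w)$, and walk to $(x_2,u')$, where $w$ attains $d_\gamma(u,u')$. Hence
\begin{equation}\label{eq:turn}
\pi(x_2,u')-sx_2\le\pi(x_1,u)-sx_1+d_\gamma(u,u').
\end{equation}
Now maximize over $x_2$ and minimize over $x_1$.

For a bend arc, let $x\in X$ and $y\in J$. Two runs and a via stack inside $R$ show, by \eqref{eq:signs}, that
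\[
\pi(x_R,y,z_2)-s'y\le\big(\pi(x,y_R,z_1)-sx\big)+\beta+sx_R-s'y_R .
\]
Now maximize over $y$ and minimize over $x$.
\end{proof}

Next we show that $H$ can follow any walk in a column. It does so for many columns at once, and it moves to a smaller interval only when a corner forces it to.

\begin{lemma}\label{lem:transport}
Let $X$ be a node, $x\in X$, and $u=(y,z)$, where $y\in M(X)$ and $X\times\{y\}$ lies in a single tile. Let $P$ be a walk in column $x$ from $(x,u)$ to a vertex $v$, and let $s$ be a slope.
\begin{enumerate}
\item[(a)] There are a node $X'\ni x$, a row-uniform cell of $X'$, and a port $u'$ of this cell with the following property. The walk $P$ consists of a walk $P_1$ ending at $(x,u')$ and a walk inside the cell, and $H$ contains a path from $\dn(X,u,s)$ to $\dn(X',u',s)$ of cost at most $c(P_1)$.
\item[(b)] If $v$ is a corner vertex, then $H$ contains a path from $\dn(X,u,s)$ to $v$ of cost at most $c(P)+sx$, and a path from $v$ to $\up(X,u,s)$ of cost at most $c(P)-sx$.
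\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ has no edge, (a) holds with the cell $X\times\{y\}$. Otherwise, let $Q$ be the initial part of $P$ up to the next vertex whose row is a mark of $X$, or $Q=P$ if there is no such vertex. Then $Q$ lies in a cell of $X$ that has $u$ as a port.

If this cell is not row-uniform, then $y$ is a mark of both children of $X$ by Lemma~\ref{lem:cells}(b). We take the tree arc to the child containing $x$ and continue there. If the cell is row-uniform and $Q$ ends in a mark, we take a cell arc of cost at most $c(Q)$ and continue with the rest of $P$. In the remaining case we stop. Each step preserves the assumptions of the lemma and either shortens the walk or descends in the tree. This proves (a).

If $v$ is a corner vertex, its row is a mark of every node containing $x$. So we stop only when all of $P$ has been traversed. Tree arcs then lead to the leaf $\{x\}$, and a corner arc leads to $v$. For the second path in (b), reverse the cell arcs and tree arcs of the first one, replace $\dn$ by $\up$, and start with a corner arc.
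\end{proof}

For an arbitrary vertex $v=(x,u_v)$ of $G$, we call the following numbers and their transposes the \emph{estimates} of $v$:
\begin{enumerate}
\item[(E1)] $\lambda(\dn(X,u,s))+sx+d(u,u_v)$, for every node $X$, every row-uniform cell of $X$ containing $v$, every port $u$ of this cell, and every slope $s$;
\item[(E2)] $\lambda(\up(X_1,u,s))+sx+d_\gamma(u,u_v)$, for every turning box $(X_1,X_2,y,y')$ such that $v$ lies in $X_2\times[y,y']$, every port $u$, and every wire cost $\gamma$, with $s$ as for the turn arcs.
\end{enumerate}
Every estimate is at least $\pi(v)$. This follows from Lemma~\ref{lem:sound} and, for (E2), from \eqref{eq:turn} with $u'=u_v$.

\begin{lemma}\label{lem:complete}
Let $P$ be a link from a corner vertex $a$ to a vertex $v$. Then some estimate of $v$ is at most $\lambda(a)+c(P)$. If $v$ is a corner vertex, then $H$ contains a path from $a$ to $v$ of cost at most $c(P)$.
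\end{lemma}

\begin{proof}
By symmetry, assume that $P$ is a Z-link or an L-link. Let $x_1$ be the column of $a$. With one exception, we will find an initial part $P'$ of $P$, ending at some $(x,u)$, such that Lemma~\ref{lem:transport} applies to the rest of $P$ and a vertex $\dn(X,u,s)$, and
\begin{equation}\label{eq:goal}
\text{$H$ contains a path from $a$ to $\dn(X,u,s)$ of cost at most $c(P')-sx$.}
\end{equation}
For L-links we find the transpose of this. In both cases, Lemma~\ref{lem:transport} then gives an estimate of type (E1) as required and, if $v$ is a corner vertex, the required path.

If $P$ is a Z-link with an empty run, a corner arc gives \eqref{eq:goal} with $X=\{x_1\}$ and $P'$ empty.

Now let $P$ be a Z-link whose run leads from column $x_1$ to column $x_2\ne x_1$ and has wire cost $\gamma$. Take the turning box $(X_1,X_2,y,y')$ of Lemma~\ref{lem:cells}(c), and let $s=\pm\gamma$ be as for the turn arcs. Then the run costs $s(x_2-x_1)$. The corner vertex $a$ is not strictly between the rows $y$ and $y'$. So $P$ visits one of these rows before the run or at its start. Let $(x_1,u_1)$ be the last such vertex, and let $P_1$ be the part of $P$ up to it. By Lemma~\ref{lem:transport}(b), applied to the reverse of $P_1$, we reach $\up(X_1,u_1,s)$ from $a$ at cost at most $c(P_1)-sx_1$.

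If $P$ visits row $y$ or $y'$ after the run or at its end, let $(x_2,u)$ be the first such vertex. Otherwise let $(x_2,u)=v$. The part $P_2$ of $P$ from $(x_1,u_1)$ to $(x_2,u)$ stays in the turning box, so
\[
d_\gamma(u_1,u)\le c(P_2)-s(x_2-x_1).
\]
In the first case, a turn arc gives \eqref{eq:goal} with $X=X_2$ and $P'=P_1P_2$. The second case is the exception. Here $v$ lies strictly between the rows $y$ and $y'$, so it is not a corner vertex. The estimate of type (E2) for $u_1$ and $\gamma$ is at most $\lambda(a)+c(P)$.

Finally, let $P$ be an L-link in a tile $R$, whose runs lead from $(x_1,y_R,z_1)$ to $(x_R,y,z_2)$. Let $X\ni x_1$ and $J\ni y$ be a piece and a transposed piece of $R$, and let $s,s',\beta$ be as for the corresponding bend arc. Let $P_1$ and $P'$ be the parts of $P$ up to the start of the first run and up to the end of the second run. By Lemma~\ref{lem:cells}(a), Lemma~\ref{lem:transport}(b), and the bend arc, we reach $\dn^\top(J,(x_R,z_2),s')$ from $a$ at cost at most
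\[
c(P_1)-sx_1+\beta+sx_R-s'y_R=c(P')-s'y,
\]
where we used \eqref{eq:signs}. This is the transpose of \eqref{eq:goal}.
\end{proof}

It remains to compute the distances in cross-sections. A cross-section can meet $\Omega(N)$ tiles, so we cannot afford to construct it.

\begin{lemma}\label{lem:cross}
After $O(kl^3N\log N)$ preprocessing time, we can answer the following query in $O(l^3\log N)$ time. Given a row-uniform box with first row $y$ and last row $y'$, a row $y''$ of it, and a wire cost $\gamma$, return $d(u,u')$ and $d_\gamma(u,u')$ for all $u,u'\in\{y,y',y''\}\times\{1,\dots,l\}$.
\end{lemma}

\begin{proof}
Fix $\gamma$. For a column $x$, take two copies of the subgraph of $G$ in this column. Add an arc of cost $0$ from the first copy of $w$ to the second one whenever $c^\hor(w)=\gamma$. For a row-uniform box meeting column $x$, both $d$ and $d_\gamma$ are distances in the restriction of this digraph to the rows of the box.

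The \emph{summary} of an interval of rows is the matrix of distances, within this interval, between the $O(l)$ vertices in its two end rows. The summaries of two adjacent intervals can be combined in $O(l^3)$ time by the Floyd--Warshall algorithm. For an interval inside one tile, all vertical movement can be done in one run, as in Lemma~\ref{lem:run}. So its inner rows can be skipped, and its summary also takes $O(l^3)$ time.

Sweep over the columns, and keep the tiles meeting the current column as the leaves of a balanced search tree. Each node stores the combination of the summaries below it. There are $O(N)$ insertions and deletions, each of which changes $O(\log N)$ summaries. By path copying \cite{ST}, we retain all versions of the tree. To answer a query, take the version for any column of the box. Obtain the summaries of $[y,y'']$ and $[y'',y']$ from $O(\log N)$ stored ones and at most four partial tiles, and combine them, keeping row $y''$.
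\end{proof}

\begin{theorem}\label{thm:main}
Let the edge costs be given by $N$ tiles on $l$ layers, with $k$ different wire costs. Then there is a data structure with $O(kl^3N\log^2N)$ preprocessing time that returns $\dist_{(G,c)}(v,T)$ for any given $v\in V$ in $O(kl^3\log^2N)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:links}, \ref{lem:sound}, and~\ref{lem:complete}, we have $\lambda(a)=\pi(a)$ for every corner vertex $a$. Applying Lemma~\ref{lem:complete} to the last link of a shortest walk to $v$ then shows that $\pi(v)$ is the smallest estimate of $v$.

There are $O(N\log N)$ cells and turning boxes of the first type, and $O(N\log^2N)$ turning boxes of the second type. So $H$ has $O(klN\log N)$ vertices and $O(kl^2N\log^2N)$ arcs, including $O(l^2N\log^2N)$ bend arcs. A candidate box with more than two rows contains no corner. By Lemma~\ref{lem:box}, it therefore suffices to inspect the end rows to decide whether a candidate is row-uniform. This takes $O(\log N)$ time with the trees of Lemma~\ref{lem:cross}.

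All turning boxes of the second type in one tile have the same cross-section. Hence $O(kN\log N)$ queries to Lemma~\ref{lem:cross} determine the costs of all cell arcs and turn arcs. The via stacks for the bend arcs take $O(l^2)$ time per tile. Dijkstra's algorithm with Fibonacci heaps \cite{FT} then computes $\lambda$ within the claimed bound.

A query vertex $v$ lies in at most three cells of each of the $O(\log N)$ nodes containing its column. Likewise, $O(\log N)$ turning boxes of the first type occur in (E2). Those of the second type belong to the tile of $v$ and have the same $X_2$, so there are $O(\log N)$ of them as well. All these boxes can be found by binary search. For each of them and each wire cost, one query to Lemma~\ref{lem:cross} suffices to evaluate the estimates.
\end{proof}

The construction of $H$ does not use $T$. Applying the proof to a single target shows that $H$ preserves the distances between all pairs of corner vertices.

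\section{Arbitrary costs}\label{sec:arbitrary}

\subsection{A subquadratic algorithm}

If $k$ is large, we do not handle the slopes separately. Instead we run Dijkstra's algorithm on the boundaries of uniform boxes, and we relax the connections within a box implicitly, in the manner of Fakcharoenphol and Rao \cite{FR}. The partition into boxes is that of Overmars and Yap \cite{OY}. A similar partition was recently used for touring orthogonal polygons \cite{Touring}.

A \emph{gate} is a complete set of arcs from a vertex set $I$ to an ordered vertex set $J$, with costs $g(i,j)\ge0$, such that
\begin{enumerate}
\item[(G1)] $g(i,\cdot)$ is nondecreasing for each $i\in I$, and
\item[(G2)] $g(i,\cdot)-g(i',\cdot)$ is nondecreasing or nonincreasing for all $i,i'\in I$.
\end{enumerate}
Its \emph{size} is $|I|+|J|$.

\begin{lemma}\label{lem:gate}
Dijkstra's algorithm can process a gate of size $m$ with $O(m)$ heap operations, and with $O(m\log m)$ evaluations of $g$ and other elementary steps.
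\end{lemma}

\begin{proof}
Let $F(j)$ be the minimum of $\lambda(i)+g(i,j)$ over those $i\in I$ whose distance $\lambda(i)$ is already final. We store these functions of $j$ in a balanced search tree on $J$, at most one per node; this structure is known as a Li Chao tree. A new function enters at the root. If a node is occupied, we compare the two functions at its element and keep the better one there. By (G2), the other one can be strictly better on at most one side. We find that side by comparing at the ends of the node's range, and we pass the function on to that child, or discard it. Then $F(j)$ is attained by a function stored on the search path to $j$. So insertions and queries take $O(\log m)$ evaluations.

The gate keeps a pointer $j$, initially to the first element of $J$, and one heap entry with key $F(j)$. When this entry is extracted, $j$ receives the final distance $F(j)$ unless it already has one, and the pointer advances. All elements before the pointer are thus final. By (G1), $F$ is nondecreasing, so no arc of the gate offers a value smaller than the key to a vertex that is not final. Hence the usual proof of correctness applies. The key changes only when a vertex of $I$ becomes final or the pointer advances.
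\end{proof}

\begin{theorem}\label{thm:arbitrary}
Let arbitrary edge costs be given by $N$ tiles on $l$ layers. Then $\dist_{(G,c)}(v,T)$ can be computed for all corner vertices $v$, and for any $N$ further given vertices, in $O(l^3N^{3/2}\log^3(Nl))$ total time.
\end{theorem}

\begin{proof}
The given vertices can be turned into corner vertices by splitting tiles, which increases $N$ by a constant factor. Call a row or column \emph{special} if it has distance at most $1$ from a corner.

Sort the corners by their columns. The column of every $\lceil\sqrt N\rceil$-th corner forms a box by itself. The other columns form $O(\sqrt N)$ maximal intervals, called slabs, each with $O(\sqrt N)$ corners and special columns. Within a slab, each row containing one of its corners forms a box, and so does each maximal interval of the other rows. These boxes partition $\mathcal A$, and their first and last rows and columns are special. Each box is a single column, a single row, or free of corners. So it is row-uniform or column-uniform by Lemma~\ref{lem:box}. Let $m(B)$ be the number of special rows and columns meeting the box $B$. Each slab and each single column contributes $O(N)$ to $\sum_Bm(B)$, so this sum is $O(N^{3/2})$.

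A \emph{terminal} of $B$ is a vertex on the boundary of $B$ whose row and column are both special. All corner vertices are terminals. Our digraph contains the terminals and all edges of $G$ between terminals of different boxes. By Lemma~\ref{lem:links}, there is a shortest walk to any corner vertex whose wires all run along special rows and columns. It passes from one box to another only along such edges. So it suffices to represent the walks of this kind that connect two terminals inside one box.

By symmetry, let $B=[x_0,x_1]\times[y_0,y_1]$ be row-uniform, and write $m=m(B)$. Let $\Omega$ be the set of vertices of its cross-section in special rows, and let $\Omega_0=\{y_0,y_1\}\times\{1,\dots,l\}$. By Lemma~\ref{lem:run}, a walk of the above kind from $(x,u)$ to $(x',u')$ costs at least $\varphi_{u,u'}(|x-x'|)$, where
\[
\varphi_{u,u'}(\Delta):=\min_{w\in\Omega}\big(d(u,w)+c^\hor(w)\Delta+d(w,u')\big).
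\]
We realize these values by the following three constructions. Every connection that they create has the cost of a walk in $B$.

\emph{Between the left and right sides.} In each of the columns $x_0$ and $x_1$, we add the vias in special rows and the vertical runs between consecutive special rows. Two consecutive special rows are adjacent, or the part of the column between them lies in one tile. So these edges preserve $d$ on $\Omega$, by the transpose of Lemma~\ref{lem:run}. We also add the run from $(x_0,w)$ to $(x_1,w)$ for each $w\in\Omega$.

\emph{Between a side and the top or bottom.} Let $\bar x\in\{x_0,x_1\}$ and $u\in\Omega_0$. We add a gate from the terminals $(\bar x,w)$, $w\in\Omega$, to the terminals $(x,u)$, ordered by $|x-\bar x|$. Its costs are $c^\hor(w)|x-\bar x|+d(w,u)$. For the opposite direction, we add a gate from the terminals $(x,u)$ to new copies of the elements $w\in\Omega$, ordered by $c^\hor(w)$. Its costs are $c^\hor(w)|x-\bar x|$. From the copy of $w$, an arc of cost $d(u,w)$ leads to $(\bar x,w)$. Both gates satisfy (G1) and (G2). Together with the edges on the side, they realize $\varphi$.

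\emph{Within the top and bottom.} Let $u,u'\in\Omega_0$. For every special column $x$ of $B$, we add an arc of cost $d(u,u')$ from $(x,u)$ to $(x,u')$. Split these columns into a left and a right half. From each half to the other, add a gate with arcs $(x,u)\to(x',u')$ of cost $\varphi_{u,u'}(|x-x'|)$, ordering the heads by their distance from the split. Then recurse on both halves. The function $\varphi_{u,u'}$ is nondecreasing and concave, which gives (G1) and (G2).

Computing $d(u,\cdot)$ for all $u\in\Omega_0$, and the lower envelopes $\varphi_{u,u'}$ for all $u,u'\in\Omega_0$, takes $O(l^3m\log(Nl))$ time. Afterwards, any cost in a gate can be evaluated in $O(\log(Nl))$ time. The gates and explicit arcs of $B$ have total size $O(l^2m\log N)$. Summing over all boxes and applying Lemma~\ref{lem:gate} yields the claimed running time.
\end{proof}

\subsection{A reduction from minimum-weight triangles}

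In the minimum-weight triangle problem, we are given weights $\omega_1,\omega_2,\omega_3:\{1,\dots,n\}^2\to\{0,\dots,K\}$, and we ask for
\[
\tau:=\min_{t,i,j}\big(\omega_1(t,i)+\omega_2(i,j)+\omega_3(t,j)\big).
\]

\begin{theorem}\label{thm:reduction}
In $O(n^2)$ time, one can construct an instance with two layers, $O(n^2)$ tiles, and $O(n)$ different wire costs, and a vertex $v$, such that $\dist_{(G,c)}(v,T)$ determines $\tau$. All coordinates and finite costs are integers bounded by a polynomial in $n$ and $K$. Layer $1$ has only vertical wires, and layer $2$ has only horizontal wires.
\end{theorem}

\begin{proof}
Let $M=3K+1$, $\Gamma=4Mn(n+1)$, $L=\Gamma+2M$, and $\Lambda=(n+1)^2$. The columns are $0,\dots,n\Lambda$. For $t,i\in\{1,\dots,n\}$, column $t\Lambda-i$ is the \emph{input column} $(t,i)$, and column $t\Lambda$ is the \emph{output column} $t$. Row $0$ is the \emph{entry row}. It is followed by $n$ bands. Band $j$ consists of $n$ \emph{transfer rows} $(i',j)$, for $i'=1,\dots,n$, and then the \emph{exit row} $j$.

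Vertical wires on layer $1$ cost $0$, except that output columns are interrupted between consecutive bands. Horizontal wires on layer $2$ cost $4M(n+1-i')$ in transfer row $(i',j)$, and $0$ in all other rows. The vias have the following costs:
\[
\begin{array}{ll}
2\omega_1(t,i)+2Mi^2+4M(n+1)(n-i) & \text{in the entry row at input column $(t,i)$,}\\
L+Mi'^2+\omega_2(i',j) & \text{everywhere in transfer row $(i',j)$,}\\
2\omega_3(t,j) & \text{in exit row $j$ at output column $t$.}
\end{array}
\]
All other edges have infinite cost. Each transfer row is a single tile, each exit row needs $O(n)$ tiles, and the entry row needs $O(n^2)$. Let $v=(0,0,2)$, and let $T$ be the union of the exit rows on layer $2$.

We may assume that a shortest path from $v$ to $T$ leaves the entry row of layer $2$ only once, say at input column $(t,i)$. It enters $T$ at some output column $t'$ in some exit row $j$. In between, it must change its column, so it makes at least one \emph{transfer}: a visit to layer $2$ in a transfer row, using two vias. If it makes exactly one transfer, this happens in a row $(i',j)$ of band $j$. If moreover $t'=t$, its cost is
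\[
2L+\Gamma+2\big(\omega_1(t,i)+\omega_2(i',j)+\omega_3(t,j)\big)+2M(i-i')^2 .
\]
Such a path exists for all $t,i,i',j$. Its cost is less than $2L+\Gamma+2M$ if and only if $i=i'$.

All other paths cost at least $2L+\Gamma+2M$. Indeed, two transfers cost at least $4L$, and a single transfer with $t'\ne t$ costs at least $2L+4M(\Lambda-n)=2L+\Gamma+4M$. Hence $\dist_{(G,c)}(v,T)=2L+\Gamma+2\tau$.
\end{proof}

\section{Practical aspects}\label{sec:practical}

\subsection{Potentials, reservations, and rip-up costs}

A goal-oriented search needs a feasible potential, but not necessarily the exact distance. This allows us to bound $k$ regardless of the costs.

\begin{corollary}\label{cor:approx}
Let $0<\varepsilon\le1$, let $C$ be the ratio of the largest to the smallest positive finite wire cost, and let $\kappa=1+\varepsilon^{-1}\log C$. After $O(\kappa l^3N\log^2N)$ preprocessing time, one can evaluate in $O(\kappa l^3\log^2N)$ time a function $\pi'$ such that $\pi/(1+\varepsilon)\le\pi'\le\pi$, and $\pi'(v)\le c(\{v,w\})+\pi'(w)$ for every edge $\{v,w\}$.
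\end{corollary}

\begin{proof}
Round each positive finite wire cost down to the smallest such cost times a power of $1+\varepsilon$. This leaves $O(\kappa)$ different wire costs. Let $\pi'$ be the distance to $T$ for the rounded costs, and apply Theorem~\ref{thm:main}.
\end{proof}

Suppose that the costs are specified by $n$ rectangles on individual layers, such as blockages, reservations, and wires that may be ripped up. Let $\chi$ be the number of crossings between their sides after projection to the plane. The vertical decomposition of the projection has $N=O(n+\chi)$ tiles. A fixed discount for reservations or a fixed surcharge for rip-up multiplies $k$ by a constant. So these costs can be included exactly, in time near-linear in $n+\chi$ for fixed $k$ and $l$. The Hanan grid can have $\Theta(n^2)$ cells even if $\chi=0$.

This answers the question of \cite{AHRV} about rip-up costs when the shapes have few crossings. If many long wires on different layers cross each other, then $\chi$ can be quadratic in $n$, and our bounds give no improvement. That case remains open. We have not implemented the algorithms, and the factor $kl^3$ is substantial for current chips.

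\subsection{Nets with many pins}

A minimum spanning tree of the pins with respect to $\dist_{(G,c)}$ costs at most twice as much as a minimum Steiner tree \cite{KMB}. Mehlhorn \cite{Mehlhorn} showed how to find it with one shortest path computation in an undirected graph. His argument can be adapted to the digraph $H$.

\begin{corollary}
Given at most $N$ pins in $V$, a minimum spanning tree of the pins with respect to $\dist_{(G,c)}$ can be computed in $O(kl^3N\log^2N)$ time.
\end{corollary}

\begin{proof}
Make the pins corner vertices, and consider $H$ with its reduced costs. These preserve the distances between pins. By two runs of Dijkstra's algorithm, find for every vertex $p$ of $H$ a pin $f(p)$ with minimum distance to $p$ and a pin $b(p)$ with minimum distance from $p$. Ties are broken so that $f(p)=b(p)=p$ for pins, and vertices that lie on no walk between pins are discarded. For every arc $(p,q)$, and also for $q=p$, create an undirected edge $\{f(p),b(q)\}$. Its weight is the cost of the walk from $f(p)$ through $p$ and $q$ to $b(q)$, which is at least the distance between its ends.

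Let $p_0,\dots,p_r$ be a shortest path in $H$ between two pins. Then
\[
p_0=f(p_0),\ b(p_1),\ f(p_1),\ b(p_2),\ \dots,\ b(p_r)=p_r
\]
is a walk along the new edges, and each of them has weight at most $\dist_{(G,c)}(p_0,p_r)$. So for every threshold, the new edges up to that weight connect the same pins as the pairs up to that distance. A minimum spanning tree of the new edges is therefore a minimum spanning tree of the pins. It can be found within the time bound \cite{FT}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHRV} M.~Ahrens, D.~Henke, S.~Rabenstein, and J.~Vygen. Faster goal-oriented shortest path search for bulk and incremental detailed routing. arXiv:2111.06169, 2021.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{Touring} K.~Casel, S.~Kisfaludi-Bak, L.~Kleist, J.~S.~K.~Lamme, E.~Oh, and Y.~Wang. Touring a sequence of orthogonal polygons. arXiv:2605.07882, 2026.

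\bibitem{CKT} D.~Z.~Chen, K.~S.~Klenk, and H.-Y.~T.~Tu. Shortest path queries among weighted obstacles in the rectilinear plane. \emph{SIAM Journal on Computing} 29 (2000), 1223--1246.

\bibitem{CKV} K.~L.~Clarkson, S.~Kapoor, and P.~M.~Vaidya. Rectilinear shortest paths through polygonal obstacles in $O(n(\log n)^2)$ time. \emph{Proceedings of the 3rd Symposium on Computational Geometry} (1987), 251--257.

\bibitem{DS} M.~Davoodi and A.~Safari. Path planning in a weighted planar subdivision under the Manhattan metric. \emph{Graphs and Combinatorics} 40 (2024), article 16.

\bibitem{FR} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{Journal of Computer and System Sciences} 72 (2006), 868--889.

\bibitem{FT} M.~L.~Fredman and R.~E.~Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{Journal of the ACM} 34 (1987), 596--615.

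\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{Journal of Computational Physics} 73 (1987), 325--348.

\bibitem{Hanan} M.~Hanan. On Steiner's problem with rectilinear distance. \emph{SIAM Journal on Applied Mathematics} 14 (1966), 255--265.

\bibitem{HNR} P.~E.~Hart, N.~J.~Nilsson, and B.~Raphael. A formal basis for the heuristic determination of minimum cost paths. \emph{IEEE Transactions on Systems Science and Cybernetics} 4 (1968), 100--107.

\bibitem{KMB} L.~Kou, G.~Markowsky, and L.~Berman. A fast algorithm for Steiner trees. \emph{Acta Informatica} 15 (1981), 141--145.

\bibitem{LYC} D.~T.~Lee, C.~D.~Yang, and T.~H.~Chen. Shortest rectilinear paths among weighted obstacles. \emph{International Journal of Computational Geometry \& Applications} 1 (1991), 109--124.

\bibitem{LYW} D.~T.~Lee, C.~D.~Yang, and C.~K.~Wong. Finding rectilinear paths among obstacles in a two-layer interconnection model. \emph{International Journal of Computational Geometry \& Applications} 7 (1997), 581--598.

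\bibitem{Mehlhorn} K.~Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. \emph{Information Processing Letters} 27 (1988), 125--128.

\bibitem{OY} M.~H.~Overmars and C.-K.~Yap. New upper bounds in Klee's measure problem. \emph{SIAM Journal on Computing} 20 (1991), 1034--1045.

\bibitem{PRV} S.~Peyer, D.~Rautenbach, and J.~Vygen. A generalization of Dijkstra's shortest path algorithm with applications to VLSI routing. \emph{Journal of Discrete Algorithms} 7 (2009), 377--390.

\bibitem{SY} B.~Saha and C.~Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.

\bibitem{ST} N.~Sarnak and R.~E.~Tarjan. Planar point location using persistent search trees. \emph{Communications of the ACM} 29 (1986), 669--679.

\end{thebibliography}

\end{document}
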